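\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eop}{\hspace*{\fill}\rule{3mm}{3mm}\medskip}

\begin{document}

\title{Resolvent energy bounds for Heisenberg spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear lower bound for the energy of $a$ magnons in a Heisenberg
anti--ferromagnet is replaced by a bound involving the resolvent of the
$k$--magnon problem, $k\le a$. It holds for all spin quantum numbers and all
non--negative couplings. It contains the linear bound and Lew's refinement of
it as limiting cases, and it is strictly stronger as soon as $\binom ak$
exceeds the degeneracy of the lowest $k$--magnon level. On hypercubic lattices
of dimension $D\ge2$, the case $k=1$ already gives the exact leading deviation
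from linearity at low magnon density, including its coefficient.
\end{abstract}

\section{Introduction}

The magnetization curve of an anti--ferromagnetic (AF) system of $N$ spins $s$
at zero temperature is determined by the minimal energies $E_a^{\min}$ in the
sectors with magnetic quantum number $M=Ns-a$. Close to saturation the number
$a$ of magnons is small compared with $N$. Let $E_0$ be the energy of the fully
polarized state and
\begin{equation}\label{omega}
\omega_a\equiv\frac{E_0-E_a^{\min}}{a}
\end{equation}
the maximal energy gain per magnon. Extending a result of \cite{SSRS},
Schmidt \cite{Sch} proved for arbitrary $s$ and arbitrary AF--coupling that
\begin{equation}\label{lin}
E_a^{\min}\ge(1-a)E_0+aE_1^{\min},
\qquad\mbox{i.~e.}\qquad \omega_a\le\omega_1 .
\end{equation}
Independent magnon states attain this bound and cause a jump of the
magnetization \cite{SSRS,SHSRS}. In most systems, however, the repulsion
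between magnons lifts $E_a^{\min}$ above the line by an extensive amount, about
which (\ref{lin}) says nothing.

Several other general bounds are known. For $s=\frac12$ the problem is that of
the largest Laplacian eigenvalue of a ``token graph''. In this setting, with
unit couplings, Lew \cite{Lew} sharpened (\ref{lin}) to
\begin{equation}\label{lew}
\omega_a\le\omega_k\qquad\mbox{for } k\le a\le N/2 .
\end{equation}
Bakshi, Basu, Kothari and Li \cite{BBKL} proved the conjecture of \cite{APS}
that $E_0-E_a^{\min}$ is at most $a$ plus the number of unit bonds. For
bipartite systems with $s=\frac12$, convexity of $a\mapsto E_a^{\min}$ follows
from the work of Jiang \cite{Jia}, see also \cite{Wei}. For systems with
constant row sums there are the bounding parabolas of \cite{SSL}. On a large
square or cubic lattice at low magnon density, none of these improves
(\ref{lin}) by an extensive amount. Input from finitely many sectors only
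reproduces the slope $\omega_1$ as $N\to\infty$, and the bounds of
\cite{BBKL,SSL} have an offset of order $N$ at $a=0$.

We will show that the whole $k$--magnon spectrum, and not only its edge,
restricts $\omega_a$. For $s=\frac12$ the result reads
\begin{equation}\label{intro}
\binom ak\,\frac{k\omega_a}{\kappa-k\omega_a}
\;\le\;\sum_{E}\frac{E_0-E}{\kappa-(E_0-E)}
\qquad\mbox{for all }\kappa>k\omega_k ,
\end{equation}
where $E$ runs through the $k$--magnon energies with multiplicity. A similar
formula holds for every $s$. The limit $\kappa\downarrow k\omega_k$ gives back
(\ref{lin}) and (\ref{lew}). Other values of $\kappa$ give strictly more
whenever $\binom ak$ exceeds the degeneracy of the lowest $k$--magnon level.

For $k=1$ only an $N\times N$--matrix has to be diagonalized. Nevertheless the
bound is then asymptotically exact for the dilute magnon gas on hypercubic
lattices of dimension $D\ge2$. The low density laws themselves are familiar from
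the Bose gas picture of an anti--ferromagnet near saturation
\cite{BB,Glu,SSS}. Their analogues have been proved for continuum bosons
\cite{LY3,LY2} and for the Bose--Hubbard model \cite{MNW}. Here they result from
a single explicit inequality that holds for every finite system and every
magnon number.

The proof has three steps. As in \cite{Sch}, each spin is first split into $2s$
spins $\frac12$. Next the amplitudes $\psi(X\cup Y)$ of a state are regarded as
entries of a matrix, indexed by sets $X$ and $Y$ of lowered spins. The entries
with $X\cap Y\neq\emptyset$ correspond to unphysical double occupancy and are at
our disposal. The main observation is that they can always be chosen so as to
make the matrix unitary. Finally the rows of this matrix serve as trial vectors
for the $k$--magnon problem, and unitarity turns the sum over rows into a trace.

Section 2 fixes the notation. The main theorem is stated and proved in
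section 3, and its sharpness on hypercubic lattices is shown in section 4.
Section 5 discusses extensions and limitations.

\section{Notation and Definitions}

The Hamiltonian is
\begin{equation}\label{H}
H=\sum_{\mu,\nu=1}^N J_{\mu\nu}\,{\bf s}_\mu\cdot{\bf s}_\nu,
\qquad J_{\mu\nu}=J_{\nu\mu}\ge0,\quad J_{\mu\mu}=0 ,
\end{equation}
where the matrix ${\bf J}=(J_{\mu\nu})$ is not zero. No homogeneity is assumed.
The restriction of $H$ to the sector $M=Ns-a$ is denoted by $H_a$, and
$E_0=s^2\sum_{\mu\nu}J_{\mu\nu}$. We put
\begin{equation}
d_\mu\equiv\sum_\nu J_{\mu\nu},\qquad
{\bf L}\equiv\operatorname{diag}(d_1,\ldots,d_N)-{\bf J}.
\end{equation}
Let $\ell_1,\ldots,\ell_N\ge0$ be the eigenvalues of ${\bf L}$ and $\ell>0$ the
largest one. In the homogeneous gauge of \cite{Sch} they are written as
$j-j_\alpha$. The $1$--magnon energies are $E_0-2s\ell_\alpha$, so
$\omega_1=2s\ell$. We have $d_\mu<\ell$ for all $\mu$. Indeed, $d_\mu=\ell$
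would make the $\mu$--th unit vector an eigenvector of ${\bf L}$, which forces
$d_\mu=0$.

The \emph{split system} consists of spins $\frac12$ on the set
\begin{equation}
\Omega\equiv\{(\mu,i):\ \mu=1,\ldots,N,\ i=1,\ldots,2s\},
\qquad \widehat J_{(\mu,i)(\nu,i')}\equiv J_{\mu\nu}.
\end{equation}
Its Hamiltonian $\widehat H$ is defined as in (\ref{H}). For $s=\frac12$ it is
the original system. A state is a function $\psi(X)$ of the set
$X\subset\Omega$ of lowered spins. If $T_{xx'}$ exchanges the spins at $x$ and
$x'$, then ${\bf s}_x\cdot{\bf s}_{x'}=\frac14-\frac12(1-T_{xx'})$. Hence on
functions $y$ of $k$--element sets we have $\widehat H=E_0-\Lambda_k$, with
\begin{equation}\label{form}
\langle y,\Lambda_k y\rangle
=\sum_{\{x,x'\}}\widehat J_{xx'}
\sum_{\substack{|Z|=k-1\\ x,x'\notin Z}}
\bigl|y(Z\cup x)-y(Z\cup x')\bigr|^2 .
\end{equation}
The first sum runs over unordered pairs, and we write $Z\cup x$ for
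$Z\cup\{x\}$.

Proposition \ref{P1} below shows that the largest eigenvalue of $\Lambda_k$ is
$k\omega_k$. Its multiplicity will be denoted by $g_k$. For $\kappa>k\omega_k$
we define
\begin{equation}\label{sigma}
f_\kappa(\lambda)\equiv\frac{\lambda}{\kappa-\lambda},\qquad
\sigma_k(\kappa)\equiv\Tr f_\kappa(\Lambda_k).
\end{equation}
For $s=\frac12$, $\sigma_k(\kappa)$ is the right hand side of (\ref{intro}).

For $k=1$ and any $s$, $\Lambda_1$ acts as $2s{\bf L}$ on functions that do not
depend on $i$. It acts as $2sd_\mu$ on functions that are supported in the
$\mu$--th group and have zero sum. Therefore
\begin{equation}\label{sigma1}
\sigma_1(\kappa)=\sum_{\alpha=1}^N f_\kappa(2s\ell_\alpha)
+(2s-1)\sum_{\mu=1}^N f_\kappa(2sd_\mu).
\end{equation}
If $k=1$ or $s=\frac12$, then $g_k$ is just the degeneracy of $E_k^{\min}$.

\section{The Main Result}

\begin{theorem}\label{T1}
Let $H$ be given by (\ref{H}) with arbitrary $s$. For all $1\le k\le a\le2Ns$
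and all $\kappa>k\omega_k$,
\begin{equation}\label{main}
H_a\;\ge\;E_0-\frac ak\,
\frac{\kappa\,\sigma_k(\kappa)}{\binom ak+\sigma_k(\kappa)} .
\end{equation}
Equivalently, $k\omega_a<\kappa$ and
$\binom ak f_\kappa(k\omega_a)\le\sigma_k(\kappa)$.
\end{theorem}

\begin{cor}\label{C1}
Let $1\le k<a\le2Ns$.
\begin{enumerate}
\item[(i)] $\omega_a\le\omega_k$.
\item[(ii)] If $\binom ak>g_k$, then (\ref{main}) is strictly stronger than (i)
for all $\kappa>k\omega_k$ close enough to $k\omega_k$. In particular, the
linear bound (\ref{lin}) can only be attained for $a\le g_1$.
\item[(iii)] If $s=\frac12$ and (\ref{lin}) is attained for $a$, then it is
attained in each lower sector $k$ by at least $\binom ak$ independent states.
The ground state at the saturation field is then at least $2^a$--fold
degenerate.
\end{enumerate}
\end{cor}

The threshold in (ii) and the numbers in (iii) are optimal. For $a$ uncoupled
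identical spin $\frac12$ dimers one has $\omega_a=\omega_k$ and
$g_k=\binom ak$, and for $k=1$ equality holds in Theorem \ref{T1} for every
$\kappa$.

\subsection{Passing to the split system}

\begin{prop}\label{P1}
The largest eigenvalue of $\Lambda_k$ equals $k\omega_k$ for $1\le k\le2Ns$.
\end{prop}

{\bf Proof:} $\widehat H$ depends on the spins of each group only through their
sum. It is therefore a direct sum of Hamiltonians of the form (\ref{H}) with
site dependent spins $u_\mu\in\{s,s-1,\ldots\}$, and $H$ is the summand in which
all $u_\mu=s$. It remains to show that raising one spin from $u-1$ to $u$ does
not increase the minimal energy at fixed $M$.

Choose unit vectors $\xi_m\in\mathbb R^2$, $m=-(u-1),\ldots,u-1$, one after the
other such that
\begin{equation}
\langle\xi_{m+1},\xi_m\rangle
=\sqrt{\frac{u(u-1)-m(m+1)}{u(u+1)-m(m+1)}}\;\in[0,1].
\end{equation}
Define an isometry by $V|u-1,m\rangle=|u,m\rangle\otimes\xi_m$. The standard
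matrix elements of the spin operators show that $V^*({\bf s}\otimes1)V$ is the
spin $u-1$ operator if ${\bf s}$ is the spin $u$ operator. The Hamiltonian is
affine in the spin of each single site. Hence $V$ preserves the expectation value
of the energy, and it also preserves $M$. The claim follows from the variational
principle.
\eop

\subsection{Unitary completion of the wave function}

\begin{prop}\label{P2}
Let $\psi$ be a complex function on the subsets of a finite set $\Omega$ with
$\sum_X|\psi(X)|^2=1$. Then there exists a unitary matrix $A$, with rows and
columns indexed by all subsets of $\Omega$, such that
\begin{equation}\label{comp}
A(Y,X)=\psi(Y\cup X)\qquad\mbox{whenever }Y\cap X=\emptyset .
\end{equation}
\end{prop}

{\bf Proof:} We use induction on $|\Omega|$. For $\Omega=\emptyset$ take the
$1\times1$--matrix $\psi(\emptyset)$. Otherwise fix $x\in\Omega$ and write, for
$X\subset\Omega\setminus\{x\}$,
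\begin{equation}
\psi(X)=c_0\psi_0(X),\qquad\psi(X\cup x)=c_1\psi_1(X).
\end{equation}
Here $\psi_0,\psi_1$ are normalized, $c_0,c_1\ge0$ and $c_0^2+c_1^2=1$. If
$c_i=0$, the function $\psi_i$ is chosen arbitrarily. Let $A_0,A_1$ be unitary
matrices belonging to $\psi_0,\psi_1$ by the induction hypothesis. List first
the sets without $x$ and then those with $x$, and put
\begin{equation}\label{block}
A\equiv\begin{pmatrix}c_0A_0&c_1A_1\\ c_1A_1&-c_0A_1A_0^*A_1\end{pmatrix}
=\begin{pmatrix}1&0\\0&A_1\end{pmatrix}
\begin{pmatrix}c_0A_0&c_1\\ c_1&-c_0A_0^*\end{pmatrix}
\begin{pmatrix}1&0\\0&A_1\end{pmatrix}.
\end{equation}
All three factors are unitary, the middle one because $c_0^2+c_1^2=1$. Two
disjoint sets cannot both contain $x$, so (\ref{comp}) imposes no condition on
the lower right block. In the other three blocks it holds by the choice of $A_0$
and $A_1$.
\eop

The single step (\ref{block}) is an explicit instance of the completion of a
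$2\times2$ block matrix with one unknown corner, as in Parrott's theorem
\cite{Par}.

\subsection{Comparison with the $k$--magnon sector}

\begin{prop}\label{P3}
Let $\Lambda$ be a Hermitian matrix with all eigenvalues below $\kappa$. Then for
all vectors $y,z$,
\begin{equation}\label{square}
\langle y,\Lambda y\rangle\le
\kappa\,\langle z,f_\kappa(\Lambda)z\rangle+\kappa\,\|y-z\|^2 .
\end{equation}
\end{prop}

{\bf Proof:} In an eigenbasis of $\Lambda$ this follows from the scalar identity
\[
\frac{\kappa\lambda}{\kappa-\lambda}|z|^2+\kappa|y-z|^2-\lambda|y|^2
=\frac{|(\kappa-\lambda)y-\kappa z|^2}{\kappa-\lambda}\ge0 .
\]
\eop

{\bf Proof of Theorem \ref{T1}:} Let $\psi$ be a normalized eigenvector of
$\Lambda_a$ with eigenvalue $a\omega_a$. Extend it by zero to sets of other
sizes, and let $A$ be the unitary matrix of Proposition \ref{P2}. Fix a real
number $t$. For every $Y\subset\Omega$ define two functions of the $k$--element
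set $X$ by
\begin{equation}
z_Y(X)\equiv t\,A(Y,X),\qquad
y_Y(X)\equiv\begin{cases}
\psi(Y\cup X)&\mbox{if }Y\cap X=\emptyset,\\
t\,A(Y,X)&\mbox{otherwise.}
\end{cases}
\end{equation}
We apply (\ref{square}) to $\Lambda_k$, $y_Y$, $z_Y$ and sum over all $Y$. The
three resulting terms are treated in turn.

The columns of $A$ are orthonormal, that is,
$\sum_Y\overline{A(Y,X)}A(Y,X')=\delta_{XX'}$. Hence
\begin{equation}\label{term1}
\sum_Y\langle z_Y,f_\kappa(\Lambda_k)z_Y\rangle=t^2\sigma_k(\kappa).
\end{equation}

By (\ref{comp}), $y_Y(X)-z_Y(X)$ equals $(1-t)\psi(Y\cup X)$ if $X$ and $Y$ are
disjoint, and it vanishes otherwise. An $a$--element set can be divided into $X$
and $Y$ in $\binom ak$ ways. Hence
\begin{equation}\label{term2}
\sum_Y\|y_Y-z_Y\|^2=(1-t)^2\binom ak .
\end{equation}

Finally we insert $y_Y$ into (\ref{form}). All summands are non--negative because
the coupling is anti--ferromagnetic. We may thus keep only those in which
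$Z\cup\{x,x'\}$ is disjoint from $Y$. They have the value
\[
\widehat J_{xx'}\,\bigl|\psi(Y\cup Z\cup x)-\psi(Y\cup Z\cup x')\bigr|^2 .
\]
Each $(a-1)$--element set avoiding $x$ and $x'$ occurs as $Y\cup Z$ in
$\binom{a-1}{k-1}$ ways. This is a double counting of the kind used in
\cite{Lew}, and it gives
\begin{equation}\label{term3}
\sum_Y\langle y_Y,\Lambda_ky_Y\rangle
\ge\binom{a-1}{k-1}\langle\psi,\Lambda_a\psi\rangle
=\binom ak\,k\omega_a .
\end{equation}

Combining (\ref{term1}), (\ref{term2}) and (\ref{term3}) we obtain
\begin{equation}
\binom ak\,k\omega_a\le\kappa\,t^2\sigma_k+\kappa\,(1-t)^2\binom ak .
\end{equation}
The choice $t=\binom ak\big/\bigl(\binom ak+\sigma_k\bigr)$ yields
$k\omega_a\le\kappa\sigma_k\big/\bigl(\binom ak+\sigma_k\bigr)$. This is
(\ref{main}), and the second form of the theorem is a rearrangement of it.
\eop

{\bf Proof of Corollary \ref{C1}:} Since $k<2Ns$ and ${\bf J}\ne0$, we have
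$\Lambda_k\neq0$ and thus $\omega_k>0$. For $\kappa=k\omega_k+c$ with
$c\downarrow0$ we have $\sigma_k=g_kk\omega_k/c+O(1)$. Therefore
\begin{equation}
k\omega_a\le\frac{\kappa\sigma_k}{\binom ak+\sigma_k}
=k\omega_k-\left(\frac{1}{g_k}\binom ak-1\right)c+O(c^2).
\end{equation}
This proves (i) and (ii). If $\omega_a=\omega_1$, then $\omega_k=\omega_1$ by
(i), and $g_k\ge\binom ak$ by (ii). All these states are ground states of
$H-\omega_1{\bf S}^{(3)}$, where ${\bf S}^{(3)}$ is the third component of the
total spin. Summing over $k=0,\ldots,a$ gives (iii).
\eop

\section{Sharpness on Hypercubic Lattices}

Let $\rho=a/N$, and denote the excess over the linear bound per site by
\begin{equation}
\varepsilon\equiv\frac1N\left(E_a^{\min}-(1-a)E_0-aE_1^{\min}\right)
=\rho\,(\omega_1-\omega_a).
\end{equation}
Take $k=1$ and $\kappa=2s(\ell+c)$ in Theorem \ref{T1}. By (\ref{sigma1}), every
system (\ref{H}) satisfies, for all $c>0$,
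\begin{equation}\label{eps}
\varepsilon\ge2s\rho\left(\frac{(\ell+c)\,\rho}{\rho+\tau(c)}-c\right),
\end{equation}
where
\begin{equation}
\tau(c)\equiv\frac1N\sum_\alpha\frac{\ell_\alpha}{\ell+c-\ell_\alpha}
+\frac{2s-1}N\sum_\mu\frac{d_\mu}{\ell+c-d_\mu}.
\end{equation}

Now consider a periodic $D$--dimensional hypercubic lattice of even side length,
with $J_{\mu\nu}=1$ for nearest neighbours and $J_{\mu\nu}=0$ otherwise. Then
$d_\mu=2D$ and $\ell=4D$. Let $\varepsilon_-(\rho)$ and $\varepsilon_+(\rho)$ be
the lower and upper limits of $\varepsilon$ for $N\to\infty$ and
$a/N\to\rho\in(0,2s)$. The lattice Green function is
\begin{equation}
G(c)\equiv\int_{[-\pi,\pi]^D}\frac{d^Dq}{(2\pi)^D}\;
\frac1{c+2\sum_{i=1}^D(1-\cos q_i)} .
\end{equation}

\begin{theorem}\label{T2}
For $D\ge3$, every $s$ and every density $\rho\in(0,2s)$,
\begin{equation}\label{d3}
\varepsilon_-(\rho)\ge\frac{8sD\,\rho^2}{4D\,G(0)+2s-2+\rho}.
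\end{equation}
For every $D\ge2$ and every $s$, the bound (\ref{eps}) with optimal $c$ is exact
to leading order as $\rho\to0$:
\begin{equation}\label{asy}
\varepsilon_\pm(\rho)=(1+o(1))\times
\begin{cases}
\dfrac{8sD\,\rho^2}{4D\,G(0)+2s-2}&\mbox{for }D\ge3,\\[3mm]
\dfrac{8\pi s\,\rho^2}{|\ln\rho|}&\mbox{for }D=2 .
\end{cases}
\end{equation}
\end{theorem}

For example, Watson's integral \cite{Wat} gives $G(0)=0.25273\ldots$ for $D=3$.
The simple cubic spin $\frac12$ anti--ferromagnet therefore obeys
$\varepsilon_-\ge12\rho^2/(2.033+\rho)$ at all densities, whereas (\ref{lin})
only gives $\varepsilon_-\ge0$.

The matching upper bound comes from a pair product state of the type used by
Jastrow \cite{Jas}; compare also \cite{Dys}. For a function $\phi$ on
$\mathbb Z^D$ let ${\cal D}(\phi)$ be the sum of $(\phi(r)-\phi(r'))^2$ over all
nearest neighbour bonds. Let $B=\{-R,\ldots,R\}^D$ with $R\ge1$.

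\begin{prop}\label{P4}
Let $\phi:\mathbb Z^D\to[0,1]$ be even, equal to $1$ outside $B$, and equal to
$p$ at the $2D$ neighbours of the origin. If $\rho|B|<1$, then
\begin{equation}\label{upper}
\varepsilon_+(\rho)\le\rho^2\,\frac{1+\rho|B|}{(1-\rho|B|)^3}
\left(2s\,{\cal D}(\phi)+4Dp^2\right).
\end{equation}
\end{prop}

{\bf Proof:} We work in the split system on a lattice much larger than $B$, with
$\rho=a/N$. For $x,v\in\Omega$ let $x-v$ denote the difference of the
corresponding lattice sites. Put
\begin{equation}
F(X)\equiv\prod_{\{x,v\}\subset X}\phi(x-v),\qquad
Q_n\equiv\sum_{|X|=n}F(X)^2 .
\end{equation}
For $|X|=a$ let $\psi(X)=\pm F(X)$, the sign being the parity of the number of
elements of $X$ on the odd sublattice. Let $P(X)$ be the number of coupled pairs
within $X$. Each element of $\Omega$ is coupled to $4sD$ others, so
$4sDa-2P(X)$ bonds leave $X$. Using $(F+F')^2=2F^2+2F'^2-(F-F')^2$ in
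(\ref{form}), together with $\omega_1=8sD$ and Proposition \ref{P1}, we find
\begin{equation}\label{var}
N\varepsilon\,Q_a\le a\omega_1Q_a-\langle\psi,\Lambda_a\psi\rangle
=\langle F,\Lambda_aF\rangle+4\sum_{|X|=a}P(X)F(X)^2 .
\end{equation}

Let $1\le n\le a$ and $|X|=n-1$. At least $2s(N-a|B|)$ elements can be added to
$X$ without changing $F$. Hence $nQ_n\ge2sN(1-\rho|B|)\,Q_{n-1}$. It follows
that $Q_a>0$ and
\begin{equation}\label{theta}
Q_{n-1}\le\theta\,Q_n,\qquad\theta\equiv\frac{\rho}{2s(1-\rho|B|)} .
\end{equation}

There are $4s^2DN$ coupled pairs in $\Omega$. Since $0\le\phi\le1$, the last
term of (\ref{var}) is at most
\begin{equation}\label{pot}
16s^2DNp^2\,Q_{a-2}\le N(2s\theta)^2\,4Dp^2\,Q_a .
\end{equation}

To estimate $\langle F,\Lambda_aF\rangle$, fix a coupled pair $\{x,x'\}$ and put
$\delta_v=|\phi(x-v)-\phi(x'-v)|$. Again because $0\le\phi\le1$,
\[
|F(Z\cup x)-F(Z\cup x')|\le F(Z)\sum_{v\in Z}\delta_v ,
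\]
and $F$ does not decrease when elements are removed. We square, sum over $Z$,
and separate diagonal from off--diagonal terms. The result is at most
\[
Q_{a-2}\sum_{v\in\Omega}\delta_v^2
+Q_{a-3}\Bigl(\sum_{v\in\Omega}\delta_v\Bigr)^2
\le\theta^2\,(1+4s|B|\theta)\,Q_a\sum_{v\in\Omega}\delta_v^2 .
\]
Here we used (\ref{theta}) and the Cauchy--Schwarz inequality, noting that at
most $4s|B|$ of the $\delta_v$ are non--zero. Summing $\sum_v\delta_v^2$ over
all coupled pairs gives $(2s)^3N{\cal D}(\phi)$. Thus
\begin{equation}\label{kin}
\langle F,\Lambda_aF\rangle\le
N(2s\theta)^2\,\frac{1+\rho|B|}{1-\rho|B|}\;2s\,{\cal D}(\phi)\,Q_a .
\end{equation}
Inserting (\ref{pot}) and (\ref{kin}) into (\ref{var}) and letting $N\to\infty$
proves (\ref{upper}).
\eop

{\bf Proof of Theorem \ref{T2}:} The eigenvalues of ${\bf L}$ are
$2\sum_i(1-\cos q_i)$. After shifting each $q_i$ by $\pi$ we obtain, for fixed
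$c>0$,
\begin{equation}
\lim_{N\to\infty}\tau(c)=(4D+c)\,G(c)-1+(2s-1)\frac{2D}{2D+c}.
\end{equation}
For $D\ge3$, $G(0)$ is finite, and $c\downarrow0$ in (\ref{eps}) gives
(\ref{d3}). For $D=2$ we have $G(c)=\frac1{4\pi}\ln\frac1c+O(1)$ as
$c\downarrow0$. The choice $c=\rho/\ln^2\rho$ in (\ref{eps}) then gives the lower
bound in (\ref{asy}).

For the upper bounds let $w$ be the Dirichlet Green function of $B$ with pole at
the origin. It vanishes outside $B$ and satisfies
$2Dw(r)-\sum_{|e|=1}w(r+e)=\delta_{r0}$ in $B$. Write $G_R=w(0)$. By symmetry
$w$ has the value $\Gamma\equiv G_R-\frac1{2D}>0$ at all neighbours of the
origin. By the maximum principle $0\le w\le\Gamma$ away from the origin.

Summation by parts gives ${\cal D}(w)=G_R$. Replacing $w$ by $\min(w,\Gamma)$
only removes the contribution $\frac1{2D}$ of the bonds at the origin. Therefore
$\phi=1-(1-p)\min(w,\Gamma)/\Gamma$ has ${\cal D}(\phi)=(1-p)^2/\Gamma$. With
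$p=2s/(2s+4D\Gamma)$ we get
\begin{equation}
2s\,{\cal D}(\phi)+4Dp^2=\frac{8sD}{4D\,G_R+2s-2}.
\end{equation}
As $R\to\infty$, $G_R$ tends to $G(0)$ for $D\ge3$, and
$G_R=\frac1{2\pi}\ln R+O(1)$ for $D=2$, see \cite[chapter 4]{LL}. Choose
$R=\lfloor\rho^{-1/D}/|\ln\rho|\rfloor$. Then $R\to\infty$ and $\rho|B|\to0$ as
$\rho\to0$, and (\ref{upper}) yields the upper bounds in (\ref{asy}).
\eop

\section{Discussion}

The linear bound treats magnons as free bosons, all of which may occupy the
lowest level. Proposition \ref{P2} quantifies how far the exclusion of double
occupancy prevents this. Let $\Psi(Y,X)$ be $\psi(Y\cup X)$ for disjoint sets
with $|X|=k$, and zero otherwise. Then $\gamma_k=\Psi^*\Psi$ is the $k$--magnon
density matrix of $\psi$. Pairing $\Psi$ with the corresponding orthonormal
columns of $A$ shows that
\begin{equation}
\Tr\sqrt{\gamma_k}\ge\binom ak=\Tr\gamma_k .
\end{equation}
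Large occupation numbers must therefore be accompanied by many small ones. This
is a weak form of the Pauli principle.

Theorem \ref{T1} also bounds the magnetization curve of an arbitrary AF system.
If a ground state of $H-h{\bf S}^{(3)}$, $0<h\le\omega_1$, contains $a\ge1$
magnons, then $\omega_a\ge h$. Hence $a\le(\kappa-h)\,\sigma_1(\kappa)/h$ for
every $\kappa>\omega_1$.

For ferromagnetic coupling, replacing $H$ by $-H$ turns the results into upper
bounds for the maximal energies. Theorem \ref{T1} also holds for the
$XXZ$--model with anisotropy $\Delta\ge1$, for all $s$ and without any
homogeneity. One replaces $E_0$ by $\Delta E_0$, and each summand $|y-y'|^2$ in
(\ref{form}) by $|y-y'|^2+(\Delta-1)(|y|^2+|y'|^2)$. The summands remain
non--negative and the Hamiltonian remains affine in each spin, so the proof is
unchanged.

The bound with $k=1$ is designed for the region near saturation. Near $M=0$ the
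bounds of \cite{BBKL} and \cite{SSL} can be better, and we do not claim to
supersede them there. Asymptotic exactness has been proved only for hypercubic
lattices with $D\ge2$. For a lattice with a flat lowest band, Corollary \ref{C1}
with $k=1$ gives an improvement only beyond the dimension of that band. For the
kagome lattice this is about $N/3$, while the independent magnon states of
\cite{SSRS,SHSRS} end at $N/9$. Larger values of $k$ use more information, and
$k=a$ reproduces $E_a^{\min}$ exactly in the limit $\kappa\downarrow a\omega_a$,
but they require the spectrum of a larger matrix.

\end{document}
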